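\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wfd}{wfd}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tw}{^{[1]}}
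\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The cohomology of $\Ver_{p^2}(G)$]{On the cohomology of the Verlinde
category $\Ver_{p^2}(G)$ for a simple algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in characteristic $p$,
with Coxeter number $h$ and exponents $m_1,\ldots,m_r$. For $p>h$ and
$p\ge 2h-4$ we calculate the cohomology ring of $\Ver_{p^2}(G)$, the first
non-semisimple Verlinde category of $G$. It is a polynomial algebra on
generators of degrees $2(p-m_i)$, tensored with an exterior algebra on
generators of degrees $2(p-m_i)-1$. The proof applies dimension shifting by
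translation functors to the good filtration of $k[G]$. We also deduce a product
formula for an alternating sum of graded multiplicities in the coordinate ring
of the nilpotent cone.
\end{abstract}
\maketitle

\section*{Introduction}
In this paper we determine the cohomology rings of a family of finite symmetric
tensor categories built from tilting modules. The higher Verlinde categories
$\Ver_{p^n}$ were constructed from $\SL_2$ by Benson, Etingof and
Ostrik~\cite{BEO} and by Coulembier~\cite{Cou}. Newton~\cite{New} has extended
the construction to a reductive group $G$ with $p\ge\max(h,2h-4)$, obtaining
categories $\Ver_{p^n}(G)$. For $n=1$ this is the semisimple category of Gelfand
and Kazhdan~\cite{GK}, so higher cohomology first appears when $n=2$.

The problem of finding the ring $\Ext^*(\one,\one)$ of a higher Verlinde
category was raised, for $\SL_2$, by Benson and Etingof~\cite{BE}. We solve it
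for $n=2$ and every simple, simply connected $G$ in Newton's range with $p\ne h$.
The answer (theorem~\ref{thm:main}) is
$$\Ext^*_{\Ver_{p^2}(G)}(\one,\one)\cong
k[x_1,\ldots,x_r]\otimes\Lambda(y_1,\ldots,y_r),$$
where $x_i$ has degree $2(p-m_i)$, $y_i$ has degree $2(p-m_i)-1$, and the $m_i$
are the exponents of $G$. No knowledge of the characters of tilting modules is
needed.

The method comes from Parker's calculation of Weyl filtration
dimensions~\cite{Par}. Crossing a wall gives a short exact sequence with ends
$\nabla(w\cdot\lambda)$ and $\nabla(ws\cdot\lambda)$. She shows that its middle
term is too small to affect the top degree, so each wall shifts that degree by
one. In particular
$\Ext^{2l(w)}_G\bigl(\nabla(w\cdot\lambda),\Delta(w\cdot\lambda)\bigr)\cong k$.
We make the same shift after applying a monoidal functor $\Phi$ which kills the
middle term (proposition~\ref{propn:shift}). Then
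$\nabla(w\cdot\lambda)\otimes\Delta(w\cdot\lambda)^*$ survives only in degree
$2l(w)$, the degree of her $\Ext$ group. These modules are the regular sections
of a filtration of $k[G]$, and as their degrees are even nothing cancels. This
determines $\Phi(k[G])$ (proposition~\ref{propn:group}). We then pass to the
nilpotent cone (theorem~\ref{thm:cone}), whose coordinate ring is the cohomology
of the Frobenius kernel $G_1$. A comparison theorem (theorem~\ref{thm:compare})
leads from $G_1$ to $\Ver_{p^2}(G)$.

For $\SL_2$ our formula is known. It is the case $n=2$ of the description
conjectured for all $n$ in~\cite{BE}. We know of no earlier calculation or
conjecture with $n\ge2$ for a simple group of rank at least two. Etingof and
Hu~\cite{EH} have calculated a different invariant, the Chevalley--Eilenberg
cohomology of linearly reductive Lie algebras in $\Ver_p$.

The functor $\Phi$ is not new. Gruber~\cite{Gru} studied minimal tilting
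complexes modulo negligible modules, and Baine, Fell, Romanov, Sherman and
Williamson~\cite{BFRSW} studied the corresponding functor defined by a regular
nilpotent element. The results of section~\ref{sect:trans} are essentially
theirs, and we include proofs in the form we need.
Proposition~\ref{propn:group} parallels Ginzburg's description of the homology
of the affine Grassmannian~\cite{Gin}, and lemma~\ref{lem:fusion} is a modular
relative of Gepner's presentation of fusion rings~\cite{Gep}. Neither of those
results is used.

The last section states which cases are left open.

\section{Preliminaries}\label{sect:prelim}
We fix notation and list the results that we quote. Our general reference
is~\cite{Jan}.

The field $k$ is algebraically closed of characteristic $p$, and $G$ is a
simple, simply connected group over $k$ of rank $r$. Let $T$ be a maximal torus,
$X$ the weight lattice, $R$ the roots and $W$ the Weyl group, with longest
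element $w_0$. The Lie algebras of $G$ and $T$ are $\g$ and $\ft$. The exponents
are $m_1\le\cdots\le m_r=h-1$. We always assume
$$p>h\quad\mbox{and}\quad p\ge 2h-4.$$
Thus $p$ is odd and does not divide $|W|$.

For $\lambda$ in the set $X^+$ of dominant weights we have the induced, Weyl,
simple and tilting modules $\nabla(\lambda)$, $\Delta(\lambda)$, $L(\lambda)$
and $T(\lambda)$. Put $\lambda^*=-w_0\lambda$. We write $2\rho$ and
$2\rho^\vee$ for the sums of the positive roots and coroots, $\St$ for
$L((p-1)\rho)$, and $M\tw$ for the Frobenius twist of $M$.

Let $A$ be the set of weights inside the fundamental alcove for the dot action
of $W_p=W\ltimes p\Z R$. Each regular dominant weight is uniquely of the form
$\mu=w\cdot\lambda$ with $\lambda\in A$ and $w\in W_p$. The length $l(w)$ counts
the hyperplanes separating $\mu$ from $A$, so
\begin{equation}\label{eq:length}
l(w)\le\langle\mu+\rho,2\rho^\vee\rangle/p.
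\end{equation}
If $n_j$ is the number of $w$ of length $j$ with $w\cdot0\in X^+$, then Bott's
formula~\cite{Bot} says
\begin{equation}\label{eq:bott}
\sum_j n_jt^j=\prod_{i=1}^r(1-t^{m_i})^{-1}.
\end{equation}

The good and Weyl filtration dimensions, $\gfd$ and $\wfd$, are finite on finite
dimensional modules and subadditive on tensor products (\cite{FP1}, \cite{Par}).
Let $D$ be the bounded derived category of finite dimensional $G$-modules. It is
equivalent, as a monoidal triangulated category, to the bounded homotopy
category of tilting modules.

We let $G$ act on $k[G]$ and on $S=k[\g]=\bigoplus_aS_a$ by conjugation. Put
$J=S^G$. Let $\m\subset J$ and $\n\subset k[G]^G$ be the ideals of functions
vanishing at $0$ and at $1$, and let $\cN\subset\g$ be the nilpotent cone.

\begin{propn}\label{propn:known}
\begin{enumerate}
\item[(i)] The module $k[G]$ has an ascending filtration with sections
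$\nabla(\mu)\otimes\nabla(\mu^*)$, one for each $\mu\in X^+$.
\item[(ii)] The ring $J\cong k[\ft]^W$ is a polynomial ring in $r$ variables,
$S$ is free over $J$, and $S/\m S=k[\cN]$. Both $S_a$ and $k[\cN]_a$ have good
filtrations.
\item[(iii)] The ring $H^*(G_1,k)$ vanishes in odd degrees. The natural map
$(\g^*)\tw\to H^2(G_1,k)$ induces an isomorphism of $G$-algebras
$k[\cN]\tw\cong H^{2*}(G_1,k)$.
\item[(iv)] There is an equivariant morphism $\ell:G\to\g$ with $\ell(1)=0$,
whose differential at $1$ is the identity. The local ring $O=(k[G]^G)_\n$ is
flat over $J_\m$ and has the same completion, and $\ell$ induces an isomorphism
$O\otimes_JS\cong k[G]_\n$.
\item[(v)] For $\dim V>1$ there is a class in
$H^{2p}\bigl(\GL(V),\gl(V)^{[2]}\bigr)$ whose restriction to $\GL(V)_1$, viewed
as a map from $(\gl(V)^*)^{[2]}$ to $H^{2p}(\GL(V)_1,k)$, is the $p$th power of
the natural map to $H^2(\GL(V)_1,k)$.
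\end{enumerate}
\end{propn}
\begin{proof}
For (i) see \cite{Jan}, II, 4.20. For (ii) and (iii) see \cite{Vel}, \cite{AJ}
and \cite{FP1}. Part (iv) is Luna's fundamental lemma applied to $\ell$; see
\cite{BR}, sections 6 and 9. The class in (v) is a non-zero multiple of the class
$e_2$ of \cite{FS}, section 1.
\end{proof}

Fix a principal homomorphism $\SL_2\to G$. Let $e\in\g$ be the image of the
raising operator, and let $Z$ be the identity component of its centraliser. This
is a smooth unipotent group, and the diagonal torus of $\SL_2$ acts on $\Lie Z$
with weights $2m_1,\ldots,2m_r$~\cite{Spr}. Hence $k[Z]$ is a polynomial ring on
generators of weights $-2m_i$. By \eqref{eq:bott} its weight space of weight
$-2j$ has dimension $n_j$.

A tilting module is \emph{negligible} if it has no summand $T(\lambda)$ with
$\lambda\in A$. The semisimplification $\Ver_p(G)$ of the category of tilting
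modules kills exactly these modules. Its simple objects are the
$L(\lambda)=T(\lambda)$ with $\lambda\in A$. Restriction to the principal
$\SL_2$ preserves tilting modules and negligible tilting modules (\cite{GK};
\cite{New}, section 1).

For a restricted weight $\lambda$ put $Q(\lambda)=T(2(p-1)\rho+w_0\lambda)$.
Since $p\ge2h-4$, this is the injective hull of $L(\lambda)$ as a
$G_1$-module~\cite{BNPS}. The indecomposable tilting modules which are injective
over $G_1$ are the $Q(\lambda)\otimes T(\mu)\tw$ with $\mu\in X^+$
(\cite{Jan}, II, E.8 and E.9).

Let $\cT$ be the category of finite dimensional modules $M$ such that
$M\otimes\St$ is tilting. It is closed under tensor products, and contains the
tilting modules and their Frobenius twists. The following is all that we need to
know about $\cV=\Ver_{p^2}(G)$.

\begin{thm}\label{thm:newton}
The category $\cV$ is a finite symmetric tensor category, and there is a linear
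monoidal functor $\Theta:\cT\to\cV$ with the following properties.
\begin{enumerate}
\item[(i)] It sends bounded exact sequences to exact sequences.
\item[(ii)] On tilting modules, the monoidal functor $M\mapsto\Theta(M\tw)$
factors through a tensor functor $\iota:\Ver_p(G)\to\cV$.
\item[(iii)] The object $\Theta\bigl(Q(\lambda)\otimes T(\mu)\tw\bigr)$ is zero
if $\mu\notin A$. Those with $\mu\in A$ are the indecomposable projective
objects of $\cV$, each occurring once.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{New}, theorem 1 and sections 2 and 3.
\end{proof}

As in any finite tensor category, projective objects of $\cV$ are injective, and
the product on $\Ext^*_\cV(\one,\one)$ is induced by the tensor product and is
graded commutative.

\section{Translation Functors and Semisimplification}\label{sect:trans}
\begin{defn}
Represent $M\in D$ by a bounded complex of tilting modules and take its image in
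$\Ver_p(G)$. We write $\Phi^i(M)=\Phi_{-i}(M)$ for the $i$th cohomology of this
image, and put
$$\Psi^i(M)=\Psi_{-i}(M)=\Hom\bigl(\one,\Phi^i(M)\bigr).$$
We write $\Phi(M)\ge n$ if $\Phi^i(M)=0$ for all $i<n$.
\end{defn}

Since $\Ver_p(G)$ is semisimple, $\Phi$ is a symmetric monoidal functor to graded
objects, and it takes triangles to long exact sequences. There are natural
products $\Psi(M)\otimes\Psi(N)\to\Psi(M\otimes N)$. We extend both functors to
infinite dimensional rational modules by direct limits. They take commutative
$G$-algebras to graded commutative algebras.

\begin{lem}\label{lem:range}
For a finite dimensional module $M$ we have $\Phi^i(M)=0$ unless
$-\wfd(M)\le i\le\gfd(M)$. If $M$ has a good filtration then $M^G\to\Psi_0(M)$
is onto.
\end{lem}
\begin{proof}
A module with a good filtration has a finite left resolution by tilting modules,
and a module with a Weyl filtration has a finite right resolution. The first
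claim follows by taking good and Weyl resolutions of $M$. For the second, let
$M_0\to M$ begin a left tilting resolution. Both $M_0^G\to\Psi_0(M_0)$ and
$\Psi_0(M_0)\to\Psi_0(M)$ are onto.
\end{proof}

The next proof is the induction of \cite{Par}, theorem 4.2, with $\Phi$ in place
of $\Ext$.

\begin{propn}\label{propn:shift}
If $\mu\in X^+$ is singular then $\Phi(\nabla(\mu))=0$. If $\lambda\in A$ and
$w\cdot\lambda\in X^+$ then $\Phi_j(\nabla(w\cdot\lambda))$ is $L(\lambda)$ for
$j=l(w)$ and is zero otherwise.
\end{propn}
\begin{proof}
By the linkage principle we may resolve $\nabla(\mu)$ by tilting modules whose
highest weights are linked to $\mu$. These are negligible when $\mu$ is singular.

The second claim is clear for $w=1$. Suppose that $w\cdot\lambda$ and
$ws\cdot\lambda$ are dominant, where $s$ is a simple reflection of $W_p$ and
$l(ws)=l(w)+1$. Choose $\mu$ in the closure of the fundamental alcove with
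stabiliser $\{1,s\}$. By \cite{Jan}, II, 7.19, translation gives an exact
sequence
$$0\to\nabla(w\cdot\lambda)\to T_\mu^\lambda\nabla(w\cdot\mu)\to
\nabla(ws\cdot\lambda)\to0.$$
The middle term is a summand of the tensor product of $\nabla(w\cdot\mu)$ with
another module, so $\Phi$ kills it. Thus
$\Phi_{j+1}(\nabla(ws\cdot\lambda))\cong\Phi_j(\nabla(w\cdot\lambda))$. Every
dominant alcove is reached by such steps.
\end{proof}

Let $H\subset\SL_2$ be the product of the diagonal torus and the Frobenius kernel
$U_1$ of the upper unitriangular group. An $H$-module is a graded space with an
operator $e$ of weight $2$ such that $e^p=0$. Let $\cS$ be the stable category of
$H$-modules. In $\cS$ the shift $k[2]$ is the one-dimensional module of weight
$-2p$. Let $\cS_0\subset\cS$ consist of the direct sums of the simple
$\SL_2$-modules $V_c$ of highest weights $0\le c\le p-2$. It is closed under
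tensor products and duals. Negligible tilting modules are projective over $H$,
so restriction gives a monoidal functor $\phi:\Ver_p(G)\to\cS_0$.

\begin{lem}\label{lem:restrict}
There is a natural monoidal isomorphism
$M|_H\cong\bigoplus_j\phi(\Phi_jM)[j]$ in $\cS$.
\end{lem}
\begin{proof}
The Tate cohomology of $U_1$ with coefficients in $V_c$ is one-dimensional in
each degree. It has weight $c-2pj$ in degree $2j$ and weight $-c-2-2pj$ in degree
$2j+1$. Weight zero occurs only for $c=0$ and in degree zero. Hence $\cS_0$ is
semisimple and $\Hom_\cS(V,V'[i])=0$ for $V,V'\in\cS_0$ and $i\ne0$. So the sums
of shifts of objects of $\cS_0$ form a monoidal triangulated subcategory,
equivalent to the category of graded objects of $\cS_0$.

Restriction extends to a monoidal triangulated functor $D\to\cS$. It sends
tilting modules into $\cS_0$, so it lands in this subcategory. Represent $M$ by a
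complex $M^\bullet$ of tilting modules and filter it by the subcomplexes
$M^{\ge i}$. The resulting spectral sequence for the graded pieces of $M|_H$ has
$\phi(M^\bullet)$ as its only non-zero row. This gives the isomorphism. It is
natural because morphisms in $D$ are represented by chain maps. It is monoidal
because the filtration of a tensor product of complexes is the tensor product of
the filtrations.
\end{proof}

\begin{cor}\label{cor:twist}
Suppose the weights of $V$ lie in $\Z R$. Then $\Phi(V\tw)$ is a sum of shifts of
$\one$. There is a natural monoidal identification $\Psi(V\tw)=V\tw$, under which
$\Psi_{2j}$ is the space of $H$-weight $-2pj$.
\end{cor}
\begin{proof}
The composition factors of $V\tw$ have highest weights in
$p\Z R\subset W_p\cdot0$, and $0$ is the only weight of $A$ in this orbit. This
gives the first claim. The second follows from lemma~\ref{lem:restrict}, since
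$e$ acts as zero on $V\tw$.
\end{proof}

\section{Reduction to the Frobenius Kernel}\label{sect:frob}
In this section we express $\Ext^*_\cV(\one,\one)$ in terms of $\Psi$ and the
cohomology of $G_1$.

\begin{lem}\label{lem:theta}
The functor $\Theta$ extends to a monoidal triangulated functor $D\to D^b(\cV)$,
and there is a natural monoidal isomorphism $\Theta(Y\tw)\cong\iota\Phi(Y)$ for
$Y\in D$.
\end{lem}
\begin{proof}
By theorem~\ref{thm:newton} (i) and (ii), it is enough to show that $D$ is the
quotient of the homotopy category $K^b(\cT)$ by the exact complexes.

Let $M\in\cT$. By~\cite{Rin} there is an exact sequence $0\to M\to M'\to M''\to0$
in which $M'$ has a good filtration and $M''$ has a Weyl filtration. Tensoring
with $\St$ shows that $M'$ and $M''$ lie in $\cT$. Also $\gfd(M'')<\gfd(M)$
unless both are zero. It follows that each bounded complex over $\cT$ maps
quasi-isomorphically to a bounded complex over $\cT$ whose terms have good
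filtrations. Homotopy classes of maps to such a complex from a bounded complex of
tilting modules are the same as morphisms in $D$. Hence the functor from the
bounded homotopy category of tilting modules to the quotient is fully faithful
and essentially surjective.
\end{proof}

For $M\in D$ let $C(M)$ be the complex $R\Hom_{G_1}(k,M)$, untwisted so that it
is a complex of $G$-modules. Its canonical truncations $C_m(M)=\tau_{\le m}C(M)$
lie in $D$. If $Y\in D$ has no cohomology above degree $m$ then
\begin{equation}\label{eq:adjoint}
\Hom_D(Y\tw,M)\cong\Hom_D\bigl(Y,C_m(M)\bigr).
\end{equation}

\begin{defn}
We put
$$\cH^i(M)=\varinjlim_m\Psi^i\bigl(C_m(M)\bigr)\quad\mbox{and}\quad
\cE^i(M)=\Hom_{D^b(\cV)}\bigl(\one,\Theta(M)[i]\bigr).$$
The counits $C_m(M)\tw\to M$ and lemma~\ref{lem:theta} give a natural map
$\gamma:\cH^i(M)\to\cE^i(M)$.
\end{defn}

Write $C_m=C_m(k)$. By \eqref{eq:adjoint} the tensor product of two counits gives
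a map $C_m\otimes C_{m'}\to C_{m+m'}$, which induces the cup product on top
cohomology. These maps make $\cH^*(k)$ an algebra, and $\gamma$ is then an algebra
homomorphism to $\cE^*(k)=\Ext^*_\cV(\one,\one)$.

\begin{lem}
The functor $\cH^*$ takes triangles to long exact sequences.
\end{lem}
\begin{proof}
By \eqref{eq:adjoint}, an element of $\cH^i(M)$ is represented by a map
$f:Y\tw\to M$ with $Y\in D$, together with a class $a\in\Psi^i(Y)$. It is zero
exactly when $f$ factors through $u\tw$ for some $u:Y\to Y''$ which kills $a$.

Let $M'\to M\to M''$ be a triangle and suppose that $(f,a)$ becomes zero in
$\cH^i(M'')$, by means of such a map $u$. Complete $u$ to a triangle
$Y'\to Y\to Y''$. Then $f$ extends to a morphism of triangles and $a$ lifts to
$\Psi^i(Y')$. This gives a preimage in $\cH^i(M')$.
\end{proof}

Let $\cP$ be the triangulated subcategory of $D$ generated by the tilting modules
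which are injective over $G_1$. It is a tensor ideal, since the tilting modules
generate $D$.

\begin{lem}\label{lem:proj}
The map $\gamma$ is an isomorphism on $\cP$.
\end{lem}
\begin{proof}
We need only consider $M=Q(\lambda)\otimes T(\mu)\tw$. Here $C(M)$ is $T(\mu)$ if
$\lambda=0$ and is zero otherwise. Thus $\cH^i(M)=0$ unless $M=Q(0)$ and $i=0$.
In that case it is spanned by the class of the inclusion $k\to Q(0)$.

Now $Q(0)$ is a summand of $\St\otimes\St^*$, which has a one-dimensional space
of invariants. So the coevaluation of $\St$ factors through $k\to Q(0)$. As
$\Theta(\St)\ne0$, the map $\one\to\Theta(Q(0))$ is non-zero. By
theorem~\ref{thm:newton} (iii), $\Theta(Q(0))$ is therefore the injective hull of
$\one$, and every other $\Theta(M)$ is zero or the injective hull of a different
simple object. So $\cE^i(M)$ has the same description as $\cH^i(M)$, and $\gamma$
matches the generators.
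\end{proof}

\begin{lem}\label{lem:conn}
Put $c=\langle\rho,2\rho^\vee\rangle$. If $\Phi(Y)\ge n$ then
$\cH^i(Y\tw)=\cE^i(Y\tw)=0$ for $i<n-c$.
\end{lem}
\begin{proof}
For $\cE$ this follows from lemma~\ref{lem:theta}. A weight $\mu$ of $k[\cN]_a$
satisfies $\langle\mu,2\rho^\vee\rangle\le2a(h-1)$. So \eqref{eq:length} and
proposition~\ref{propn:shift}, applied to a good filtration, give
$\Phi(k[\cN]_a)\ge-2a-c$. The complex $C_m$ is an iterated extension of the
$k[\cN]_a[-2a]$ with $2a\le m$, and hence $\Phi(C_m)\ge-c$. Finally
$C(Y\tw)=Y\otimes C(k)$ and $Y$ is bounded, so
$\cH^i(Y\tw)=\varinjlim\Psi^i(Y\otimes C_m)$. The claim follows as $\Phi$ is
monoidal.
\end{proof}

\begin{lem}\label{lem:wedge}
For $j\ge1$ we have $\wfd(\Lambda^j\g^*)\le j-1$.
\end{lem}
\begin{proof}
The divided power $\Gamma^i\g^*$ is dual to $S^i\g\cong S_i$, so it has a Weyl
filtration. The Koszul complex
$$0\to\Gamma^j\g^*\to\Gamma^{j-1}\g^*\otimes\Lambda^1\g^*\to\cdots\to
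\Gamma^1\g^*\otimes\Lambda^{j-1}\g^*\to\Lambda^j\g^*\to0$$
is exact. Thus
$\wfd(\Lambda^j\g^*)\le\max_{1\le i\le j}\bigl(i-1+\wfd(\Lambda^{j-i}\g^*)\bigr)$,
and we use induction on $j$.
\end{proof}

\begin{thm}\label{thm:compare}
The map $\gamma:\cH^*(k)\to\Ext^*_\cV(\one,\one)$ is an isomorphism of algebras.
\end{thm}
\begin{proof}
Let $P=\Lambda^\bullet\g^*\otimes Q(0)$ be the Chevalley--Eilenberg complex of
$Q(0)$. It is a complex of $G$-modules and lies in $\cP$. The $p$-centre of the
enveloping algebra gives a $G$-equivariant spectral sequence
$$H^i\bigl(G_1,Q(0)\bigr)\otimes(\Lambda^j\g^*)\tw\Rightarrow
H^{i+j}\bigl(\g,Q(0)\bigr)$$
(\cite{FP2}, section 5). Since $Q(0)$ is the $G_1$-injective hull of $k$, we get
$H^j(P)\cong(\Lambda^j\g^*)\tw$.

The inclusion of $H^0(P)$ gives a triangle $I\to k\to P$. The object $I$ is an
iterated extension of the twists of $\Lambda^j\g^*[-j-1]$ for $j\ge1$, and
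$\Phi(\Lambda^j\g^*[-j-1])\ge2$ by lemmas \ref{lem:range} and~\ref{lem:wedge}.
Hence $I^{\otimes n}$ is an iterated extension of objects $Y\tw$ with
$\Phi(Y)\ge2n$. By lemma~\ref{lem:conn}, both $\cH^i$ and $\cE^i$ vanish on
$I^{\otimes n}$ for $i<2n-c$.

The cone of $I^{\otimes n}\to k$ is an iterated extension of the objects
$I^{\otimes s}\otimes P$ with $s<n$, so it lies in $\cP$. Lemma~\ref{lem:proj}
and the long exact sequences show that $\gamma$ is bijective on $\cH^i(k)$ for
$i+1<2n-c$. As $n$ is arbitrary we are done.
\end{proof}

\section{The Coordinate Rings of $G$, $\g$ and $\cN$}\label{sect:rings}
We now calculate $\Psi(k[\cN])$, beginning with the group. Degrees in this
section refer to lower indices. We write $k[G]^p$ and $k[Z]^p$ for the
subalgebras of $p$th powers, and give an element of weight $-2pj$ the degree
$2j$. By corollary~\ref{cor:twist} we have $\Psi(k[G]^p)=k[G]^p$. Put
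$F=\Psi_0(k[G])$. Evaluation at $1$ gives an augmentation $F\to k$.

\begin{propn}\label{propn:group}
There is an isomorphism of graded $F$-algebras
$$\Psi(k[G])\cong F\otimes k[Z]^p.$$
The composite $k[G]^p\to\Psi(k[G])\to k[Z]^p$, in which the second map comes from
the augmentation, is restriction of functions.
\end{propn}
\begin{proof}
Put $\bA=\Phi(k[G])$. By proposition~\ref{propn:shift}, $\Phi$ kills
$\nabla(\mu)\otimes\nabla(\mu^*)$ if $\mu$ is singular. If $\mu=w\cdot\lambda$
with $\lambda\in A$, it gives $L(\lambda)\otimes L(\lambda^*)$ in degree $2l(w)$.
These degrees are even, so all the connecting maps for the filtration in
proposition~\ref{propn:known} (i) are zero. Hence $\bA$ lies in even degrees
$\ge0$, and
\begin{equation}\label{eq:size}
\bA_0\cong\bigoplus_{\lambda\in A}L(\lambda)\otimes L(\lambda^*),\qquad
\bA_{2j}\cong\bA_0^{\oplus n_j}.
\end{equation}

The structure maps of the Hopf algebra $k[G]$ commute with conjugation. So $\bA$
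is a commutative graded Hopf algebra in $\Ver_p(G)$, and $\bA_0$ is both a Hopf
subalgebra and a Hopf quotient. Let $\bB$ be the quotient of $\bA$ by the ideal
generated by the augmentation ideal of $\bA_0$. A split extension of group
objects is, as an object, the product of the kernel and the quotient. Applying
this in the opposite of the category of commutative graded algebras gives an
isomorphism of graded $\bA_0$-algebras
\begin{equation}\label{eq:split}
\bA\cong\bA_0\otimes\bB.
\end{equation}

To find $\bB$ we use the restriction $k[G]\to k[Z]$. This is a map of
$H$-algebras, and $e$ acts as zero on $k[Z]$. Pass to the semisimplification of
$\cS$, where there are no non-zero maps between non-isomorphic indecomposable
modules. By lemma~\ref{lem:restrict} we obtain a map of algebras
$$\bigoplus_j\phi(\bA_{2j})[2j]\to k[Z].$$
The only one-dimensional indecomposable in $\cS_0$ is $k$, so the $j$th summand
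maps to the space of weight $-2pj$. In particular $\phi(\bA_0)$ maps to the
constants. It does so by the augmentation, as we see by evaluating at $1\in Z$.
Thus the map factors through a map $\delta:\phi(\bB)\to k[Z]$.

By naturality, the composite of $\delta$ with the map coming from
$\Phi(k[G]^p)\to\bB$ is the restriction $k[G]^p\to k[Z]$. Its image is $k[Z]^p$,
which has dimension $n_j$ in degree $2j$. Since $\Phi(k[G]^p)$ is a sum of shifts
of $\one$, the object $\bB_{2j}$ contains at least $n_j$ copies of $\one$.
Comparing lengths in \eqref{eq:size} and \eqref{eq:split} gives
$\bB_{2j}\cong\one^{\oplus n_j}$. So $\delta$ is an isomorphism onto $k[Z]^p$.
We finish by applying $\Hom(\one,-)$ to \eqref{eq:split}.
\end{proof}

\begin{lem}\label{lem:fusion}
The map $k[G]^G\to F$ is onto. The morphism $\ell$ induces an isomorphism
$$J/(\theta_1,\ldots,\theta_r)\cong F_\n,$$
where $\theta_1,\ldots,\theta_r$ is a regular sequence and $\theta_i$ is a
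homogeneous polynomial of degree $p-m_i$.
\end{lem}
\begin{proof}
Surjectivity follows from lemma~\ref{lem:range}, and $\dim F=|A|$ by
\eqref{eq:size}. The characters of the $T(\mu)$ form a basis of
$k[G]^G=k[T]^W$. The character of a module $M$, viewed as a map $k\to k[G]$,
factors through $M^*\otimes M$. So the negligible characters lie in the kernel,
and by dimension they span it. Thus the image in $F$ of the character of any
module $M$ is the Euler characteristic of $\Phi(M)$.

Let $\chi(\mu)$ be the character of $\nabla(\mu)$ and put
$a(\nu)=\sum_{w\in W}\sgn(w)e^{w\nu}$. Multiplication by $a(\rho)$ is an
isomorphism from $k[T]^W$ to the space $k[T]^\sgn$ of anti-invariants, and takes
$\chi(\mu)$ to $a(\mu+\rho)$. In the group algebra $k[X/p\Z R]$ the element
$a(\mu+\rho)$ is zero for singular $\mu$, and equals $(-1)^{l(w)}a(\lambda+\rho)$
for $\mu=w\cdot\lambda$. The $a(\lambda+\rho)$ with $\lambda\in A$ form a basis
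of $k[X/p\Z R]^\sgn$. By proposition~\ref{propn:shift} the $\chi(\mu)$ satisfy the
same relations in $F$. Hence $F\cong k[X/p\Z R]^\sgn$ as $k[T]^W$-modules.

The kernel of $k[T]\to k[X/p\Z R]$ is generated by the $(e^\alpha-1)^p$ with
$\alpha$ simple. The $e^\alpha-1$ are local coordinates at $1$, because $p$ does
not divide the index of $\Z R$ in $X$. Also $\ell$ restricts to a $W$-equivariant
map $T\to\ft$ which is \'etale at $1$. Therefore, as $J$-modules,
$$F_\n\cong\bigl(k[\ft]/Ek[\ft]\bigr)^\sgn,$$
where $E$ is the space of $p$th powers of linear forms. As $\ft$ is defined over
the prime field, $E\cong\ft^*$ as a $W$-module.

Let $N$ be the number of positive roots. Since $p\nmid|W|$, the ring $k[\ft]$ is
the tensor product of $J$ with the coinvariant algebra, as a module for $J$ and
$W$. In the coinvariant algebra $\sgn$ occurs once, in the top degree $N$, and the
self-dual module $\ft^*$ occurs in the degrees $m_i$. By Poincar\'e duality
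$\sgn\otimes\ft^*$ occurs in the degrees $N-m_i$. So $k[\ft]^\sgn$ is free over
$J$ on one generator of degree $N$, and $(E\otimes k[\ft])^\sgn$ is free on
generators of degrees $p+N-m_i$. It follows that the annihilator of $F_\n$ in $J$
is generated by $r$ elements of degrees $p-m_i$. They form a regular sequence
because $F_\n$ is finite dimensional. Finally $J\to F_\n$ is onto, since $J_\m$
and $O$ have the same completion.
\end{proof}

Choose $\xi_i\in\g^*$ of weight $-2m_i$ such that $\xi_1,\ldots,\xi_r$ restrict to
a basis of $(\Lie Z)^*$. The $p$th powers of linear forms make up a submodule
$(\g^*)\tw$ of $S_p$. By corollary~\ref{cor:twist}, $\xi_i^p$ is an element of
$\Psi_{2m_i}\bigl((\g^*)\tw\bigr)$. We let $x_i$ be its image in
$\Psi_{2m_i}(S_p)$.

\begin{propn}\label{propn:lie}
We have
$\Psi(S)\cong\bigl(J/(\theta_1,\ldots,\theta_r)\bigr)[x_1,\ldots,x_r]$
as $J$-algebras.
\end{propn}
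\begin{proof}
The flat $J$-module $O$ is a direct limit of free modules. So propositions
\ref{propn:known} (iv) and~\ref{propn:group} give
$$O\otimes_J\Psi(S)\cong\Psi(k[G])_\n\cong F_\n\otimes k[Z]^p.$$
The $J$-module $\Psi(S)$ is graded by polynomial degree. It therefore embeds in
its localisation at $\m$, and so in $O\otimes_J\Psi(S)$. Hence it is killed by a
power of $\m$, and this embedding is an isomorphism.

The image of $x_i$ in $k[Z]^p$ is the $p$th power of $(\xi_i\circ\ell)|_Z$. The
functions $(\xi_i\circ\ell)|_Z$ are weight vectors whose differentials at $1$ form
a basis of $(\Lie Z)^*$, so they are polynomial generators of $k[Z]$. The maximal
ideal of $F_\n$ is nilpotent, so the $x_i$ generate $\Psi(S)$ over $F_\n$.
Comparing dimensions in each degree shows that there are no relations among them.
Now use lemma~\ref{lem:fusion}.
\end{proof}

\begin{thm}\label{thm:cone}
We have
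$$\Psi(k[\cN])\cong k[x_1,\ldots,x_r]\otimes\Lambda(y_1,\ldots,y_r),$$
where $x_i\in\Psi_{2m_i}(k[\cN]_p)$ is the image of $\xi_i^p$ and
$y_i\in\Psi_1(k[\cN]_{p-m_i})$.
\end{thm}
\begin{proof}
Let $K$ be the Koszul complex over $S$ on homogeneous polynomial generators of
$J$. It is a differential graded $G$-algebra which resolves $k[\cN]$. Filter it by
the subcomplexes $K_{\le s}$ of terms of homological degree at most $s$. Applying
$\Psi$ gives a spectral sequence
$$E^2_{s,j}=\Tor^J_s\bigl(\Psi_j(S),k\bigr)\Rightarrow\Psi_{s+j}(k[\cN]),$$
which respects polynomial degree. We have
$K_{\le s}K_{\le s'}\subset K_{\le s+s'}$. So products of permanent cycles are
permanent cycles, and $E^\infty$ is the associated graded algebra of
$\Psi(k[\cN])$.

We calculate $E^2$ from proposition~\ref{propn:lie}, using the Koszul resolution
on the $\theta_i$. As the $\theta_i$ lie in $\m$, we get
$E^2=k[x_1,\ldots,x_r]\otimes\Lambda(y_1,\ldots,y_r)$. Here $x_i\in E^2_{0,2m_i}$,
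and $y_i\in E^2_{1,0}$ has polynomial degree $p-m_i$. These generators lie in
columns $0$ and $1$, so they are permanent cycles and $E^2=E^\infty$. Since
$\Psi(k[\cN])$ is graded commutative and $p$ is odd, lifts of the generators
generate it freely.
\end{proof}

\begin{cor}
Summing over those $w\in W_p$ with $w\cdot0\in X^+$, we have
$$\sum_w(-1)^{l(w)}\sum_{a\ge0}\bigl(k[\cN]_a:\nabla(w\cdot0)\bigr)q^a=
\prod_{i=1}^r\frac{1-q^{p-m_i}}{1-q^p}.$$
\end{cor}
\begin{proof}
By proposition~\ref{propn:shift} and theorem~\ref{thm:cone}, the coefficient of
$q^a$ on each side is the Euler characteristic of $\Psi(k[\cN]_a)$.
\end{proof}

\section{The Cohomology Ring of $\Ver_{p^2}(G)$ when $p>h$}\label{sect:main}
It remains to pass from the cohomology of $C(k)$ to the complex itself. By
proposition~\ref{propn:known} (iii) there are triangles
\begin{equation}\label{eq:tower}
C_{2a-2}\to C_{2a}\to k[\cN]_a[-2a].
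\end{equation}

\begin{lem}\label{lem:lift}
For all $a$ and $j$ the map $\Psi^{2a-j}(C_{2a})\to\Psi_j(k[\cN]_a)$ is onto.
\end{lem}
\begin{proof}
These maps respect products, so it is enough to lift the generators in
theorem~\ref{thm:cone}.

For $y_i$ take $a=p-m_i$. The obstruction lies in $\Psi^{2a}(C_{2a-2})$. The
cohomology modules of $C_{2a-2}$ have good filtrations and lie in degrees at most
$2a-2$. So this group is zero by lemma~\ref{lem:range}.

For $x_i$ we pull back the class in proposition~\ref{propn:known} (v) along the
adjoint representation $G\to\GL(\g)$. By \eqref{eq:adjoint} it gives a morphism
$$(\gl(\g)^*)\tw[-2p]\to C_{2p}.$$
On cohomology in degree $2p$ this is the composite
$(\gl(\g)^*)\tw\to(\g^*)\tw\to k[\cN]_p$. The first of these maps is onto, as $\g$
has trivial centre. It stays onto after applying $\Psi$, by
corollary~\ref{cor:twist}. A preimage of $\xi_i^p$ now gives a lift of $x_i$.
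\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be simple and simply connected, with exponents $m_1,\ldots,m_r$. If $p>h$
and $p\ge2h-4$ then there is an isomorphism of graded algebras
$$\Ext^*_{\Ver_{p^2}(G)}(\one,\one)\cong
k[x_1,\ldots,x_r]\otimes\Lambda(y_1,\ldots,y_r),$$
where $\deg x_i=2(p-m_i)$ and $\deg y_i=2(p-m_i)-1$.
\end{thm}
\begin{proof}
By lemma~\ref{lem:lift}, the triangles \eqref{eq:tower} give short exact sequences
$$0\to\Psi^d(C_{2a-2})\to\Psi^d(C_{2a})\to\Psi_{2a-d}(k[\cN]_a)\to0.$$
So the $\Psi^*(C_{2a})$ with $a\ge0$ form an exhaustive multiplicative filtration
of $\cH^*(k)$. The associated graded algebra is $\Psi(k[\cN])$, with
$\Psi_j(k[\cN]_a)$ placed in degree $2a-j$. By theorem~\ref{thm:cone} this is the
free graded commutative algebra on generators of degrees $2p-2m_i$ and
$2(p-m_i)-1$.

By theorem~\ref{thm:compare}, $\cH^*(k)$ is isomorphic to
$\Ext^*_\cV(\one,\one)$, and so it is graded commutative. Lifting the generators
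therefore defines a homomorphism to it from the free graded commutative algebra.
This is an isomorphism on associated graded algebras, and hence an isomorphism.
\end{proof}

\begin{cor}
The ring $\Ext^*_\cV(\one,\one)$ is Gorenstein, and its Krull dimension is the
rank of $G$. Its first non-zero component of positive degree is one-dimensional
and lies in degree $2(p-h)+1$.
\end{cor}
\begin{proof}
This is read off from the theorem, since the largest exponent is $h-1$ and it
occurs once.
\end{proof}

For $\SL_2$ the generators have degrees $2p-2$ and $2p-3$, in agreement with the
algebra $\mathcal{E}_1(p)$ of \cite{BE}, section 3. For $\SL_3$ and $p\ge5$ the
polynomial generators have degrees $2p-2$ and $2p-4$, and the exterior generators
have degrees $2p-3$ and $2p-5$.

\section{The remaining cases}
The categories of~\cite{New} are defined for $p\ge\max(h,2h-4)$. Within this range
our assumption $p>h$ excludes only $\SL_2$ with $p=2$ and $\SL_3$ with $p=3$. The
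first of these is covered by~\cite{BE}. Our argument does not apply to the second,
as it uses proposition~\ref{propn:known} (iii) and the fact that $p\nmid|W|$.

We have not determined the cohomology of $\Ver_{p^n}(G)$ for $n\ge3$. In the
approach taken here $G_1$ would have to be replaced by $G_{n-1}$, and we have no
description of $H^*(G_{n-1},k)$ to take the place of $k[\cN]$.

\end{document}
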